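# Reversing the plus construction for arbitrary perfect kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Reverse Plus Problem asks when a closed manifold is the plus construction of a manifold with a prescribed fundamental group. The existence theorems of Rolland and of Hausmann–Vogel assume that the kernel is finitely presented and locally perfect, respectively. We remove the finiteness hypothesis from Rolland's theorem and prove it in the optimal range of dimensions. For arbitrary perfect kernels, we give a necessary and sufficient condition in every odd dimension $n\ge5$. In even dimensions the condition is necessary and stably sufficient. Finally, we show that the Hausmann–Vogel lifting criterion remains valid without local perfectness in dimension 5, but fails in every dimension $n\ge6$.

## 1. Introduction

Manifolds are smooth and compact. Throughout, $\Phi:G\to Q$ is an epimorphism of finitely presented groups with perfect kernel $P$, and $M$ is a closed connected $n$-manifold with $\pi_1M=Q$. Put $\Lambda=\mathbb ZQ$.

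A **solution** for $(M,\Phi)$ is a cobordism $(W;M,V)$, with an identification $\pi_1V=G$, such that $M\hookrightarrow W$ is a homotopy equivalence and $V\hookrightarrow W$ induces $\Phi$. Its torsion is $\tau(W,M)\in\mathrm{Wh}(Q)$. Solutions of torsion zero are one-sided s-cobordisms. The *Reverse Plus Problem* [R1, §1.1] asks when a solution exists.

### Previous results

Rolland [R1, Theorem 1.2.1; R2] constructs a solution of torsion zero when $n\ge6$, $\Phi$ splits, and $P$ is **finitely presented** with $H_2(P;\mathbb Z)=0$.

The strongest general result I know is due to Hausmann and Vogel [HV, Ha]; see also the account in [R1]. Let $BG^+$ be the plus construction with respect to $P$. A necessary condition for a solution is:

> **(L)** There is a map $M\to BG^+$ inducing the identity on $\pi_1=Q$ and a surjection on $\pi_2$.

Their theory shows that (L) is sufficient when $n\ge5$ and $P$ is **locally perfect**, meaning that every finite subset lies in a finitely generated perfect subgroup. Hambleton and Hausmann [HH] study the analogous problem for Poincaré spaces. Su and Ye [SY] classify one-sided h-cobordisms in the opposite direction, with $V$ given.

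### New results

We assume neither finite generation nor local perfectness of $P$.

**Theorem A.** *Let $n\ge5$.*

1. *If $\Phi$ splits and $H_2(P;\mathbb Z)=0$, then every $M$ has solutions of every torsion.*
2. *More generally, let $\theta:G_1\to G$ be a homomorphism from a finitely presented group such that $\Phi\theta$ is onto with perfect kernel $P_1$. Suppose $H_2(P_1;\mathbb Z)\to H_2(P;\mathbb Z)$ is onto. If $(M,\Phi\theta)$ has a solution, then $(M,\Phi)$ has solutions of every torsion.*

Part 1 fails for $M=S^4$, by [HW]. The condition $H_2(P;\mathbb Z)=0$ is forced by (L) whenever $\pi_2M=0$.

A **model** for $(M,\Phi)$ is a connected CW complex $E$ with $\pi_1E=G$, together with a map $p:E\to M$ inducing $\Phi$ and an isomorphism on $H_*(-;\Lambda)$. No Poincaré duality over $\mathbb ZG$ is required of $E$.

**Theorem B.** *Let $m\ge2$.*

1. *If $n=2m+1$, then $(M,\Phi)$ has a solution if and only if it has a model with finite $m$-skeleton. In that case every torsion occurs.*
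2. *If $n=2m$, such a model is necessary for a solution. Conversely, if one exists, then $M\#k(S^m\times S^m)$ has a solution for some $k\ge0$.*
3. *A model with finite 2-skeleton exists if and only if (L) holds. In particular, a closed 5-manifold has a solution if and only if (L) holds.*

Thus solvability in odd dimensions depends only on the homotopy type of $M$ over $BQ$. From dimension 6 on, the finiteness condition is an obstruction beyond (L).

**Theorem C.** *There is an epimorphism $\Phi:G\to Q$ with acyclic kernel, where $G$ and $Q$ have finite 2-dimensional classifying spaces, such that:*

1. *for each $n\ge6$ with $n\ne7$, some closed orientable $n$-manifold with fundamental group $Q$ has no solution for $\Phi$;*
2. *for each $n\ge6$, some closed nonorientable $n$-manifold with fundamental group $Q\times\mathbb Z/2$ has no solution for $\Phi\times\mathrm{id}_{\mathbb Z/2}$.*

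*These manifolds do not even have models with finite 3-skeleton.*

For an acyclic kernel, $BG^+\simeq BQ$, so (L) always holds. Hence **among dimensions $n\ge5$, condition (L) is sufficient for all perfect kernels exactly when $n=5$.**

I do not determine whether the stabilization in Theorem B(2) can be omitted.

**Sources of the methods.** Lemma 2 is a variant of Kervaire's construction [Ke] and its generalizations in [Ye, SY]. Theorem B uses handle subtraction as in [Wa, Kr]. Its dependence on parity parallels homology surgery [CS]. The representation used for Theorem C comes from McLain's groups [Mc], and its use was suggested by Berrick's acyclic examples [Be]. The proofs do not use the theorems of Rolland or Hausmann–Vogel.

## 2. Standard tools

In §§2–4, homology of spaces has coefficients in $\Lambda$ unless otherwise stated. A bounded-below free $\Lambda$-complex with no homology in degrees $\le k$ has no homology or cohomology in those degrees with any coefficients. We use this together with Poincaré–Lefschetz duality. For example, in any solution $H_*(W,V)=0$, so $V\to W\simeq M$ is a finite model.

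A *normal map* to a space $X$ with a stable bundle $\xi$ is a map $g:U\to X$ from a manifold, together with a stable isomorphism $\nu_U\cong g^*\xi$. There is no degree condition.

**(T1) Surgery below the middle dimension** [Wa, Theorems 1.1, 1.2]. If $2k<\dim U$, any element of $\pi_{k+1}(g)$ can be killed by an interior surgery, and the normal map extends over the trace. If $X$ has finite $j$-skeleton and $2j\le\dim U$, finitely many such surgeries make $g$ $j$-connected.

**(T2) Stable freeness** [Wa, Lemma 2.3]. Let $C$ be a finite complex of finitely generated free modules with $H_i(C)=0$ for $i<k$. Then $H_k(C)$ is finitely generated. If also $H^i(C;A)=0$ for all $i>k$ and all modules $A$, then $H_k(C)$ is stably free and all other homology vanishes.

**(T3) Embedding discs** [Hu; Wa, Chapter 4]. Let $V$ be a boundary component of a connected manifold $Z^{2k}$, with $k\ge3$ and $\pi_1V\to\pi_1Z$ onto. Then finitely many maps $(D^k,S^{k-1})\to(Z,V)$ can be homotoped, as maps of pairs, to disjoint embeddings.

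We recall why surjectivity suffices in (T3). Put the discs in general position, and join a double point to $V$ by an arc in each sheet. Surjectivity provides a third arc, in $V$, that completes a null-homotopic loop. Since $k\ge3$, this loop bounds an embedded triangle otherwise disjoint from the discs. Pushing one sheet across the triangle removes the double point. There is no framing obstruction, because the framing is prescribed on only two sides.

## 3. Proof of Theorem A

**Lemma 1.** *Let $U$ be a connected manifold of dimension $d\ge5$. Let $X$ be obtained from $U$ by attaching finitely many cells of dimensions 1, 2 and 3, with $H_*(X,U;\mathbb Z)=0$. Then there is a cobordism $(T;U,U')$, a product on the boundary, with one handle for each cell, such that $T\simeq X$ rel $U$ and $\pi_1U'\cong\pi_1T$. Its handle chain complex is the cellular complex of $(X,U)$.*

*Proof.* The space $BO$ is simple, and $H^*(X,U;A)=0$ for all constant coefficients $A$. So $\nu_U$ extends to a stable bundle on $X$.

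Suppose the first $i$ cells have been realized by a cobordism $(T_i;U,U_i)$, with a normal map $T_i\to X_i$ that is a homotopy equivalence. The dual handles have index at least $d-2\ge3$, so $U_i\to T_i$ is 2-connected. The attaching map $S^k\to X_i$ of the next cell has $k\le2$, so it deforms into $U_i$. That cell therefore defines an element of $\pi_{k+1}(U_i\to X_{i+1})$. By (T1), we can attach a handle whose core represents it. ∎

**Lemma 2.** *Let $U$ be a connected manifold of dimension at least 5, and let $\theta:\pi_1U\to G$ be a homomorphism. Suppose $\Phi\theta$ is onto with perfect kernel $P_1$, and $H_2(P_1;\mathbb Z)\to H_2(P;\mathbb Z)$ is onto. Then there is a cobordism $(T;U,U')$, a product on the boundary, such that $U\to T$ induces $\theta$ and*
$$\pi_1U'\cong\pi_1T=G,\qquad H_*(T,U)=H_*(T,U')=0.$$

*Proof.* Attach finitely many 1- and 2-cells to $U$ to obtain $Y$ with $\pi_1Y=G$, so that the inclusion induces $\theta$. Since both kernels are perfect, $H_1(U)=H_1(Y)=0$.

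It follows that $H_*(Y,U)$ is concentrated in degree 2, and $H_2(Y)\to H_2(Y,U)$ is onto. The module $H_2(Y,U)$ is the kernel of a surjection between finitely generated free modules, so it is stably free. Wedge finitely many 2-spheres onto $Y$ to make it free.

Hopf's exact sequence for the cover of $Y$ with fundamental group $P$ is
$$\pi_2Y\longrightarrow H_2(Y)\longrightarrow H_2(P;\mathbb Z)\longrightarrow0.$$
The composite $H_2(U)\to H_2(P_1;\mathbb Z)\to H_2(P;\mathbb Z)$ is onto. Hence $H_2(Y)$ is generated by the images of $\pi_2Y$ and $H_2(U)$. Consequently $\pi_2Y\to H_2(Y,U)$ is onto.

Attach 3-cells along spheres representing a basis. The resulting complex $X$ has $H_*(X,U)=0$, and Lemma 1 gives $T$. The orientation character of $T$ factors through $Q$, because $P$ is perfect. Duality therefore gives $H_*(T,U')=0$. ∎

**Lemma 3.** *If $n\ge5$ and $(M,\Phi)$ has a solution, it has solutions of every torsion.*

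*Proof.* Let $(W;M,V)$ be a solution and let $A\in GL_k(\Lambda)$. Lift $A$ to a matrix over $\mathbb ZG$, not necessarily invertible. Use this matrix to attach $k$ 3-cells to $V\vee\bigvee_kS^2$.

Lemma 1 gives $(T;V,V')$ with $\pi_1V'=G$. The inclusion $W\subset W\cup T$ is an isomorphism on $\pi_1$, and its relative chain complex is $\Lambda^k\xrightarrow{A}\Lambda^k$. Thus $W\cup T$ is a solution of torsion $\tau(W,M)\pm[A]$. ∎

*Proof of Theorem A.* For part 2, let $(W_1;M,V_1)$ be a solution for $\Phi\theta$. Apply Lemma 2 to $V_1$ and $\theta$, obtaining $(T;V_1,V)$. Put $U=W_1\cup T$. Then
$$\pi_1U=G/\langle\!\langle\theta(P_1)\rangle\!\rangle,\qquad H_*(U,M)=0.$$
The kernel of $\pi_1U\to Q$ is a quotient of $P$, so it is perfect.

Apply Lemma 2 again, now to $U$, with $\mathrm{id}_Q$ in place of $\Phi$. The new end $W$ has boundary $M\sqcup V$ and fundamental group $Q$. The inclusions of $M$ and $V$ induce $\mathrm{id}_Q$ and $\Phi$. Since $W$ is $\Lambda$-homology cobordant to $U$ rel boundary, $H_*(W,M)=0$. By Whitehead's theorem, $W$ is a solution. Lemma 3 adjusts its torsion.

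For part 1, take $\theta:Q\to G$ to be a section and $W_1=M\times I$. ∎

**Example.** Rolland [R1, §1.1] singles out the Daverman–Tinsley extension
$$\langle x,y,t\mid y=[y,y^x],\ txt^{-1}=y\rangle\longrightarrow\langle t\rangle=\mathbb Z$$
as lying outside both his theorem and the Hausmann–Vogel theory. It splits. Relative to the circle $t$, the boundary matrix of the presentation complex over $\mathbb Z[t^{\pm1}]$ is $\left(\begin{smallmatrix}0&1\\t&-1\end{smallmatrix}\right)$, which is invertible. So the infinite cyclic cover is acyclic, and $H_1(P;\mathbb Z)=H_2(P;\mathbb Z)=0$. Theorem A solves this case for every $M$ with $n\ge5$.

## 4. Proof of Theorem B

### 4.1 Proof of part 3

A model $E\to M$ induces a homotopy equivalence $E^+\simeq M$. The classifying map $E\to BG$ then gives $M\simeq E^+\to BG^+$. On $\pi_2$ this is the Hopf surjection $H_2(E)\to H_2(P;\mathbb Z)$. So (L) holds.

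Conversely, let $f$ be as in (L), and form the homotopy pullback
$$E=M\times^h_{BG^+}BG.$$
The homotopy fibre of $BG\to BG^+$ is acyclic [HHu], so $E\to M$ is a $\Lambda$-homology equivalence. The map $q:E\to BG$ is 2-connected because $f$ is. Thus $E$ is a model. Moreover,
$$\pi_2E\cong\pi_3(q)\cong\pi_3(f)$$
as $G$-modules. Hence $P$ acts trivially on $\pi_2E$.

Choose a finite 2-complex $K$ and a map $K\to E$ inducing an isomorphism on $\pi_1$. The module $\pi_2(E,K)\cong H_2(E,K;\mathbb ZG)$ is a quotient of $\pi_2E$, so $P$ acts trivially on it. Therefore
$$\pi_2(E,K)\cong H_2(E,K;\mathbb ZG)\otimes_{\mathbb ZG}\Lambda\cong H_2(E,K)\cong H_2(M,K).$$
The last module is finitely generated by (T2). Wedging finitely many 2-spheres onto $K$ thus makes $K\to E$ 2-connected. Attaching cells of dimension at least 3 then gives a complex homotopy equivalent to $E$ with finite 2-skeleton. The assertion about 5-manifolds follows from part 1. ∎

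### 4.2 A normal bordism

Necessity in parts 1 and 2 was noted in §2. Now let $p:E\to M$ be a model with finite $m$-skeleton, where $n\in\{2m,2m+1\}$.

By the Thom isomorphism with twisted coefficients, $p$ induces a homology equivalence from the Thom spectrum of $p^*\nu_M$ to that of $\nu_M$. These spectra are bounded below, so this map is an equivalence. By the Pontryagin–Thom theorem, $p$ induces an isomorphism on bordism groups of normal maps.

Applying this to the class of $\mathrm{id}_M$ gives a closed manifold $V$, a cobordism $(Z;M,V)$, and normal maps
$$g:V\to E,\qquad r:Z\to M,\qquad r|_M=\mathrm{id},\quad r|_V=pg.$$
By (T1), make $g$ $m$-connected, adding the trace to $Z$. This is where the finite skeleton is used. Then make $r$ $\lfloor(n+1)/2\rfloor$-connected by interior surgeries. Now $\pi_1V=G$, $\pi_1Z=Q$, and $V\to Z$ induces $\Phi$.

Let $X\simeq M$ be the mapping cylinder of $r$, so that $V\subset Z\subset X$. We have
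$$H_i(X,V)\cong H_i(E,V)=0\quad(i\le m),\qquad H_i(Z,M)\cong H_{i+1}(X,Z).\tag{1}$$

### 4.3 Proof of part 1

Here $\dim Z=2m+2$ and $r$ is $(m+1)$-connected. By (1) and the exact sequence of $(X,Z,V)$, both $H_i(Z,V)$ and $H_i(Z,M)$ vanish for $i\le m$.

By duality and (T2), $H_*(Z,V)$ is concentrated in degree $m+1$, where it is finitely generated and stably free. Make it free by taking connected sums of $Z$ with copies of $S^{m+1}\times S^{m+1}$, mapped to a point. This preserves the connectivity of $r$.

Consider the Hurewicz diagram with exact rows
$$\begin{array}{ccccccc}
\pi_{m+2}(X,Z)&\to&\pi_{m+1}(Z,V)&\to&\pi_{m+1}(X,V)&\to&0\\
\downarrow&&\downarrow&&\downarrow\\
H_{m+2}(X,Z)&\to&H_{m+1}(Z,V)&\to&H_{m+1}(X,V)&\to&0.
\end{array}$$
The left arrow is an isomorphism. The right arrow is onto, because the surjection
$$\pi_{m+1}(E,V)\cong H_{m+1}(E,V;\mathbb ZG)\twoheadrightarrow H_{m+1}(E,V)\cong H_{m+1}(X,V)$$
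factors through it. Hence the middle arrow is onto.

By (T3), a basis of $H_{m+1}(Z,V)$ is represented by disjoint embedded discs. Let $N$ be the union of a collar of $V$ and tubular neighbourhoods of these discs. Put $W=\overline{Z\setminus N}$, with boundary $M\sqcup V'$.

The cobordism $N$ is built from either end using handles of index $m+1\ge3$. Therefore $\pi_1V'=G$ and $\pi_1W=Q$, and $V'\to W$ induces $\Phi$. By construction, $H_*(N,V)\to H_*(Z,V)$ is an isomorphism. So
$$H_*(W,V')=H_*(Z,N)=0.$$
Duality gives $H_*(W,M)=0$. Thus $W$ is a solution, and Lemma 3 gives every torsion. ∎

### 4.4 Proof of part 2

Here $\dim Z=2m+1$ and $r$ is $m$-connected. We use the following operation.

Finitely many elements of $\ker(r_*:\pi_mZ\to\pi_mM)$ can be represented by disjoint embedded spheres. Their normal bundles are stably trivial and have rank $m+1$, so they are trivial. Join their tubular neighbourhoods by tubes to a collar of a boundary component $Y$, and call the union $N$.

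Removing $N$ gives a cobordism $Z'$ in which $Y$ is replaced by $Y'=Y\#k(S^m\times S^m)$. We recover $Z$ from $Z'$ by attaching $(m+1)$-handles. In particular, fundamental groups are unchanged, and $H_*(Z',Y')=H_*(Z,N)$.

By (1), $H_i(Z,V)=H_i(Z,M)=0$ for $i<m$. Also, $H_m(Z,V)$ is a finitely generated quotient of $H_{m+1}(X,Z)\cong\pi_{m+1}(X,Z)$. It is therefore generated by finitely many elements of $\ker r_*$. Perform the operation on these at $V$. Keeping the same notation, we now have
$$H_i(Z,V)=0\quad(i\le m),\qquad H_i(Z,M)=0\quad(i<m).$$

By duality and (T2), $H_*(Z,M)$ is concentrated in degree $m$ and is stably free. Make it free by taking boundary connected sums along $V$ with copies of $S^m\times D^{m+1}$, mapped to a point.

Since $r$ is a retraction, the Hurewicz theorem shows that $\ker r_*$ maps onto $H_m(Z,M)$. Perform the operation at $M$, using representatives of a basis. The resulting cobordism $W$ has $H_*(W,M\#k(S^m\times S^m))=0$ and the required fundamental groups. It is a solution. ∎

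## 5. Proof of Theorem C

We construct a class $c\in H^2(G;\mathbb Q)$ for which a certain cap product vanishes on every model with finite 3-skeleton. We then construct manifolds on which it does not vanish. Write $[a,b]=aba^{-1}b^{-1}$.

### 5.1 The groups

Let $F$ be free on $s,t_1,t_2,t_3$. Let $G_0$ have generators $s,t_1,t_2,t_3,y,u,v$ and relations
$$t_1yt_1^{-1}=[y,sys^{-1}],\qquad t_2ut_2^{-1}=[u,y],\qquad t_3vt_3^{-1}=[y,v].\tag{2}$$
This is a multiple HNN extension of the free group on $s,y,u,v$ along infinite cyclic subgroups. Its presentation complex $K_0$ is therefore aspherical, and $z=[[u,y],v]$ has infinite order.

Let $\Pi,\Pi'$ be copies of Higman's four-generator group. These are nontrivial torsion-free groups with finite, acyclic, 2-dimensional classifying spaces [DV]. Choose nontrivial elements $h\in\Pi$ and $h'\in\Pi'$. Define
$$J=\Pi*_{h=h'}\Pi',\qquad Q=F*J,\qquad G=G_0*_{z=hh'^{-1}}(\Pi*\Pi').$$
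Let $\Phi:G\to Q$ be the quotient map killing $y,u,v$.

The amalgamated subgroups are infinite cyclic, so we have finite 2-dimensional classifying spaces
$$BJ=(B\Pi\vee B\Pi')\cup e^2,\qquad BQ=BF\vee BJ,\qquad BG=(K_0\vee B\Pi\vee B\Pi')\cup e^2.$$
The complex $BJ$ has the homology of $S^2$.

**Lemma 4.** *The kernel $P$ of $\Phi$ is acyclic.*

*Proof.* Let $\rho:K_0\to BF$ be a retraction killing $y,u,v$. In the associated cover of $K_0$, the right sides of (2) lift to commutators of loops. Thus $C_*(K_0,BF;\mathbb ZF)$ has boundary matrix $\mathrm{diag}(t_1,t_2,t_3)$ and is contractible. So $\rho$ is a homology equivalence with coefficients in every $F$-module.

The space $BF\cup_\rho BG$ is a classifying space for $Q$. By excision and the five lemma, $BG\to BQ$ is a $\Lambda$-homology equivalence. Since $H_*(BG;\Lambda)=H_*(P;\mathbb Z)$, the lemma follows. ∎

### 5.2 A triangular representation

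Let $\Gamma$ be the group of affine maps $a\mapsto2^ia+d$ of $\mathbb Z[1/2]$, where $i\in\mathbb Z$ and $d\in\mathbb Z[1/2]$. Define an epimorphism $\beta:Q\to\Gamma$, trivial on $J$, by
$$\beta(s)(a)=\beta(t_2)(a)=a+1,\qquad\beta(t_1)(a)=2a,\qquad\beta(t_3)(a)=a-1.$$
We also write $\beta$ for $\beta\Phi$.

Let $\widehat L$ be the rational vector space with basis $e_a$, for $a\in\mathbb Z[1/2]\cup\{\pm\infty\}$. The group $\Gamma$ permutes this basis, fixing $e_{\pm\infty}$. For $a<b$, let $E_{a,b}$ send $e_b$ to $e_a$ and the other basis vectors to zero. Put $x_{a,b}=1+E_{a,b}$. Then, for $a<b<d$ and $\gamma\in\Gamma$,
$$[x_{a,b},x_{b,d}]=x_{a,d},\qquad\gamma x_{a,b}\gamma^{-1}=x_{\gamma a,\gamma b}.$$

Let $F$ act through $\beta$, let $\Pi$ and $\Pi'$ act trivially, and set
$$y\mapsto x_{0,1},\qquad u\mapsto x_{-\infty,0},\qquad v\mapsto x_{1,\infty}.$$
The relations (2) hold: their two sides map to $x_{0,2}$, $x_{-\infty,1}$ and $x_{0,\infty}$, respectively. So $\widehat G=G_0*\Pi*\Pi'$ acts on $\widehat L$. The remaining relator $\omega=zh'h^{-1}$ of $G$ acts as $x_{-\infty,\infty}$.

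Put $L'=\mathrm{span}\{e_a:a<\infty\}$ and $L=L'/\mathbb Qe_{-\infty}$. The element $\omega$ acts trivially on $L'$ and on $\widehat L/\mathbb Qe_{-\infty}$. We therefore have an exact sequence of $G$-modules
$$0\to\mathbb Q\to L'\to L\to0,\tag{3}$$
and the cocycle $\kappa:\widehat G\to L'$, $\kappa(g)=(g-1)e_\infty$, descends to a cocycle $G\to L$. Call its class $\eta\in H^1(G;L)$, and define
$$c=\delta\eta\in H^2(G;\mathbb Q),$$
where $\delta$ is the connecting map of (3).

**Lemma 5.** *The class $c$ is nonzero.*

*Proof.* Suppose $c=0$. Then the descended cocycle lifts to a cocycle $\kappa':G\to L'$. On $\widehat G$, the difference $\kappa-\kappa'$ is a homomorphism to the trivial module $\mathbb Qe_{-\infty}$. It sends $\omega$ to $e_{-\infty}$. But $\omega\in[\widehat G,\widehat G]$, since $z$ is a commutator and $\Pi,\Pi'$ are perfect. This is a contradiction. ∎

By Lemma 4, $H^2(G;\mathbb Q)\cong H^2(Q;\mathbb Q)\cong H^2(J;\mathbb Q)$. We write $c$ for the corresponding class on $Q$ and for its pullbacks. Choose $\sigma\in H_2(J;\mathbb Q)$ with $\langle c,\sigma\rangle=1$.

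### 5.3 The finiteness obstruction

The ring $R=\mathbb Q\Gamma$ is a skew Laurent polynomial ring over the commutative domain $\mathbb Q[\mathbb Z[1/2]]$. Hence it is an Ore domain. Let $D$ be its division ring of fractions.

Let $\Delta$ be trivial or $\mathbb Z/2$, and let $\epsilon:\Delta\to\{\pm1\}$ be injective. An $R$-module $A$ is a module over $Q\times\Delta$ and $G\times\Delta$ through $\beta$, with $\Delta$ acting trivially. Write $A^\epsilon$ for its twist by $\epsilon$. As usual, inversion in the group converts between left and right modules.

**Proposition 6.** *Let $E$ be a connected CW complex with finite 3-skeleton and $\pi_1E=G\times\Delta$. Suppose $H^3(E;A^\epsilon)=0$ for every $R$-module $A$. Then the map*
$$c\cap-:H_4(E;D^\epsilon)\longrightarrow H_2(E;D^\epsilon)$$
*is zero.*

*Proof.* Let $\mathcal V=L\otimes_{\mathbb Q}D$, with the diagonal left $G$-action and the commuting right $D$-action. By compatibility of cap products with connecting maps [Br, V.3],
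$$c\cap x=\pm\partial(\eta\cap x),\qquad \eta\cap x\in H_3(E;\mathcal V^\epsilon),$$
where $\partial$ is the connecting map of (3) tensored with $D^\epsilon$. So it suffices to prove $H_3(E;\mathcal V^\epsilon)=0$.

*Step 1: a null-homotopic operator.* Let $C$ be the complex of free right $\mathbb QG$-modules obtained from the cellular chains of $\widetilde E$ by the ring map $(g,\tau)\mapsto\epsilon(\tau)g$. Then $C_3=(\mathbb QG)^k$ for some finite $k$. Put $\overline C=C\otimes_{\mathbb QG}R$, and write $d$ for the differentials.

Apply the hypothesis to $A=\overline C_3/d\overline C_4$. The projection $\overline C_3\to A$ is a cocycle, so it factors through $d:\overline C_3\to\overline C_2$. By freeness, the resulting map $\overline C_2\to A$ lifts to $\bar h_2:\overline C_2\to\overline C_3$. The map $1-\bar h_2d$ has image in $d\overline C_4$, so it lifts to $\bar h_3:\overline C_3\to\overline C_4$. Thus
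$$1=d\bar h_3+\bar h_2d\quad\text{on }\overline C_3.$$

Lift $\bar h_2,\bar h_3$ to maps $h_2,h_3$ over $\mathbb QG$. On $C_3$ we obtain
$$\varphi=dh_3+h_2d=1+B,$$
where $B$ is a $k\times k$ matrix over $I=\ker(\mathbb QG\to R)$. Consider $\varphi$ as a $D$-linear operator on $C_3\otimes_{\mathbb QG}\mathcal V=\mathcal V^k$. It sends cycles to boundaries.

*Step 2: $B$ has finite rank.* Every $g\in G$ acts on $L$ as $(1+N_g)\beta(g)$, where $N_g$ is a finite linear combination of operators $E_{a,b}$ with $a<b$ in $\mathbb Z[1/2]$. Indeed, this holds for the generators and their inverses, and it is preserved under products.

If $\sum n_gg\in I$, then $\sum n_g\beta(g)=0$ in $R$, so $\sum n_g\,\beta(g)\otimes\beta(g)=0$. Hence $\sum n_gg$ acts on $\mathcal V$ as
$$\sum_g n_g\,(N_g\otimes1)\bigl(\beta(g)\otimes\beta(g)\bigr).\tag{4}$$
Each term has finite $D$-rank. Since $k$ is finite, so does $B$.

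*Step 3: $\varphi$ is injective.* Give the rational basis vector $e_a\otimes\gamma$ of $L\otimes R$ the *height* $\gamma^{-1}(a)$. The diagonal action of $\Gamma$ preserves heights. The operators $E_{a,b}\otimes1$ strictly lower them, because every $\gamma$ is increasing.

By (4), $B$ strictly lowers heights. For a nonzero vector of $(L\otimes R)^k$, the terms of greatest height therefore survive under $1+B$. So $\varphi$ is injective on $(L\otimes R)^k$. Clearing denominators on the right shows that it is injective on $\mathcal V^k$.

*Step 4: all cycles bound.* Let $\mathcal Z\subset\mathcal V^k$ be the $D$-subspace of cycles. It is invariant under $\varphi$, and hence under $B$. The subspace $B\mathcal Z$ is finite-dimensional and $\varphi$-invariant, so injectivity gives $\varphi(B\mathcal Z)=B\mathcal Z$.

Every $x\in\mathcal Z$ equals $\varphi x-Bx$, and therefore lies in $\varphi\mathcal Z$. By Step 1, $x$ is a boundary. ∎

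### 5.4 The manifolds

Fix $n\ge6$. For part 1 of Theorem C, take $S=S^2$ and assume $n\ne7$. For part 2, take $S=\mathbb{RP}^2$. Put $\Delta=\pi_1S$.

Thicken $BJ$ to an orientable $(n-1)$-manifold $N$ with handles of index at most 2. Since $n-1\ge5$, we have $\pi_1\partial N=J$. Put $T_0=N\times S$.

Attach four orientable 1-handles to $T_0$, labelled $s,t_1,t_2,t_3$. If $\Delta=\langle\tau\rangle$ is nontrivial, also attach four 2-handles along the orientation-preserving loops $[\tau,s]$ and $[\tau,t_i]$. Call the result $T$, and put $M=\partial T$. Then
$$\pi_1M=\pi_1T=Q\times\Delta,$$
and the orientation character is $\epsilon$. In the orientable case, explicitly,
$$M=(\partial N\times S^2)\ \#\ 4(S^1\times S^{n-1}).$$

Let $A$ be an $R$-module. Since $\beta(J)=1$, its restriction to $T_0$ is a constant system of rational vector spaces. The manifold $N$ has the homology of $S^2$. The homology of $S$, with coefficients $\mathbb Q$ or $\mathbb Q^\epsilon$, lies in even degrees. The Künneth formula therefore gives
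$$H^3(T_0;A^\epsilon)=0,\qquad H_{n-3}(T_0;A)=H^{n-3}(T_0;A)=0.\tag{5}$$
For the second assertion, note that the only untwisted rational homology of $T_0$ in degree at least 3 occurs in degree 4, and only when $S=S^2$. In that case $n-3\ne4$.

Up to homotopy, $T$ is obtained from $T_0$ by attaching cells of dimension at most 2. So (5) also holds for $T$. Duality gives
$$H^4(T,M;A^\epsilon)=0,\qquad H_4(T,M;A^\epsilon)=0.$$
Consequently
$$H^3(M;A^\epsilon)=0\quad\text{for every $R$-module }A,\tag{6}$$
and $H_4(M;D^\epsilon)\to H_4(T;D^\epsilon)$ is onto.

Let $[S]\in H_2(S;D^\epsilon)$ be the fundamental class. In $T_0$ we have
$$c\cap(\sigma\times[S])=\pm[\mathrm{pt}]\times[S]\ne0.$$
This class remains nonzero in $T$, because $H_3(T,T_0;D^\epsilon)=0$. Lifting $\sigma\times[S]$ to $H_4(M;D^\epsilon)$, we conclude that
$$c\cap-:H_4(M;D^\epsilon)\to H_2(M;D^\epsilon)\quad\text{is nonzero}.\tag{7}$$

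A model $E\to M$ for $\Phi\times\mathrm{id}_\Delta$ induces isomorphisms in homology and cohomology with all $(Q\times\Delta)$-module coefficients. So $E$ also satisfies (6) and (7). By Proposition 6, it cannot have finite 3-skeleton. A solution would provide a finite model, so no solution exists. ∎
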